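\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
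\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Groups normalized by a small elementary subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a numerical criterion for the sandwich classification of groups normalized by an image of \(\E(n, R)\), where \(R\) is a commutative ring with invertible \(6\). It applies to a single long root subgroup \(\E(3, R)\) in a Chevalley group of any rank. If the residue fields are not too small, it also describes the groups between \(\E(n, R)\) and \(\GL(n, A)\) for every \(R\)-algebra \(A\) with fewer than \(\lfloor n^2 / 4 \rfloor\) module generators. This description can fail for \(n^2 - 1\) generators.
\end{abstract}

\section{Introduction}

Let \(R\) be a commutative ring and \(n \geq 3\). By the theorem of Wilson and Golubchik \cite{Wilson,Golubchik}, every subgroup of \(\GL(n, R)\) normalized by the elementary group \(\E(n, R)\) lies in exactly one sandwich, bounded by a relative elementary group and a full congruence subgroup. Similar theorems hold for Chevalley groups \cite{Vaserstein} and for isotropic reductive groups \cite{StavStep}.

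A much wider problem arises when the acting elementary group comes from a proper semisimple subgroup, see the survey \cite{VavStep}. It has mostly been studied one family of embeddings at a time. Overgroups of classical groups in their natural representations were described by Vavilov and Petrov, see for example \cite{VavPet,Petrov}. Voronetsky \cite{Vor} classified the subgroups of \(\GL(P)\) normalized by an elementary odd unitary group with a large hyperbolic part. His paper is our starting point.

For subsystem subgroups the problem was treated in \cite{BorVav,Shchegolev} in classical groups and by Gvozdevsky \cite{Gv1,Gv2} in simply laced Chevalley groups. The most general of these results, \cite{Gv2}, requires that no root be orthogonal to the subsystem. Normality of the bottom of a sandwich in its top is proved in \cite{Gv3} when the level is a net of ideals.

Less is known about other embeddings. For \(\E(m, R) \otimes \E(n, R) \leq \GL(mn, R)\) the levels and normalizers were found in \cite{AVS}. Overgroups of the elementary group over a subring have a standard description for algebraic field extensions \cite{Nuzhin} and for doubly laced root systems \cite{Step2,BakStep}. In the simply laced case transcendental extensions produce free products \cite{Step1}. There is a similar contrast among discrete groups. A Zariski dense discrete subgroup of \(\SL(N, \mathbb R)\) containing the corner subgroup \(\SL(3, \mathbb Z)\) is a lattice \cite{Venk,ChatVenk}, while the analogous statement fails for some other embeddings of higher rank lattices \cite{DGK}.

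We prove a criterion that does not depend on the type or the size of the ambient group. Let \(\fg\) be a Lie \(R\)-algebra, finitely generated as a module, with a homomorphism \(\mathfrak{sl}(n, R) \to \fg\), where \(n \geq 3\). We assume that each root of \(\mathfrak{sl}(n, R)\) defines a grading \(\fg = \fg_{-2} \oplus \ldots \oplus \fg_2\), and that the top components for the roots of a \(p \times q\) block, \(p + q = n\), span a module of elements \(y\) with \(\ad(y)^3 = 0\). The exact conditions are G1--G3 in section 3. Let \(E \leq \Aut(\fg)\) be the elementary group generated by the root subgroups of \(\mathfrak{sl}(n, R)\). Levels are certain Lie subalgebras \(L \subseteq \fg\). Each of them has an elementary group \(\E(L)\) and a congruence group \(\CC(L)\), defined in section 4.

\begin{theorem*}
Suppose that \(6 \in R^*\), that \(\fg_2\) is generated by \(d < pq\) elements as an \(R\)-module, and that every residue field of \(R\) has more than \(4d\) elements. Then for every subgroup \(H \leq \Aut(\fg)\) normalized by \(E\) there is a unique level \(L\) such that
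\[\E(L) \leq [H, E] \leq \CC(L).\]
Moreover, \([\CC(L), E] = \E(L)\) for every level. If \(R\) is Noetherian, then \(H \cap \CC(L)\) has finite index in \(H\). If the zero weight subalgebra of \(\fg\) is a product of Lie algebras with fewer than \(n^2 - 2\) module generators each, then \(\E(L) \leq H \leq \CC(L)\).
\end{theorem*}

The theorem has the following consequences.
\begin{itemize}
\item Over any commutative ring with invertible \(6\) it applies to subgroups of a Chevalley group normalized by one long root subgroup of type \(A_2\), for example by the corner \(\E(3, R)\) in \(\SL(N, R)\). The subgroups generated by conjugates of this group correspond bijectively to the Lie subalgebras generated by conjugates of its Lie algebra.
\item Let \(A\) be an associative \(R\)-algebra with \(d < \lfloor n^2 / 4 \rfloor\) module generators, with \(R\) as in the theorem. Then every group between \(\E(n, R)\) and \(\GL(n, A)\) has a normal subgroup \(\E(n, B)\) for a unique subalgebra \(B\). This covers subring subgroups and ring extension subgroups in this range, and the overgroups of \(\E(m, R) \otimes \E(n, R)\) for \(n > 2m\).
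\end{itemize}
The last statement is false for \(d = n^2 - 1\), even for finite \'etale extensions of \(\mathbb Q[t]\). So the bound has the correct order of growth, although we do not determine the best constant. Since we invert \(6\) and exclude small residue fields, the cited results over arbitrary rings are not special cases of ours.

Several ideas come from earlier work. Solving linear equations in order to move a root element into a parabolic subgroup is the basis of the \(A_2\)-proof \cite{VavGav}. Gvozdevsky \cite{Gv1,Gv2} carries this out in the Lie algebra and uses subalgebras as levels. The localization argument follows \cite{Bak,Vor}. The enveloping level and the condition on the zero weight subalgebra are modelled on \cite{Vor}. Calculations with elements satisfying \(\ad(y)^3 = 0\) go back to Kostrikin, see \cite{Benkart}. The main new step is to differentiate the linear equations along one-parameter subgroups of \(H\). This produces ideals inside the level and makes Noetherian induction possible.

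Sections 2--4 contain the definitions and the level computation. In sections 5 and 6 we study groups that stabilize a given level. Section 7 is the extraction of transvections, and the main theorem is proved in section 8. The applications and the counterexample are in section 9.

\section{General notions}

Throughout, \(R\) is a commutative unital ring with \(6 \in R^*\). Its residue fields are its quotients by maximal ideals, so they have at least \(5\) elements. An algebra is called finite if it is finitely generated as a module. In groups we write \({}^x y = xyx^{-1}\) and \([x, y] = xyx^{-1}y^{-1}\), so that \([x, yz] = [x, y] \, {}^y[x, z]\).

We will use three standard facts. The first follows from the Vandermonde determinant after localization, and the others from the Cayley--Hamilton theorem.
\begin{enumerate}
\item[P1.] If all residue fields have more than \(m\) elements, then a polynomial of degree at most \(m\) with coefficients in an \(R\)-module that vanishes on \(R\) is zero.
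\item[P2.] The inverse of an automorphism of a finitely generated module is a polynomial in this automorphism. Hence an automorphism mapping a submodule into itself maps it onto itself.
\item[P3.] Let \(\phi(t) = 1 + t\phi_1 + t^2\phi_2\), where \(\phi_1, \phi_2\) are endomorphisms of a module with \(d\) generators. There are \(\delta \in R[t]\) and a polynomial \(\phi^*\) in \(\phi\) over \(R[t]\) such that \(\phi\phi^* = \delta\), \(\delta(0) = 1\), \(\deg_t \delta \leq 2d\), and \(\deg_t \phi^* \leq 2d - 2\).
\end{enumerate}

\begin{lemma}\label{Fibre}
Let \(R\) be Noetherian, \(\fh\) be a subalgebra of a finite Lie algebra \(\fg\), and \(\fq\) be a quotient of \(\fh\) without nonzero abelian ideals. Let \(\fp\) be a minimal prime of the support of \(\fq\), and \(K\) be the fraction field of \(R / \fp\). Then \(\fq_\fp\) is a quotient of the image of \(\fh_\fp\) in \(\fg \otimes K\).
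\end{lemma}
\begin{proof}
We have \(\fp^k \fq_\fp = 0\) for some \(k\). Put \(\fn = \fh \cap \fp\fg\). All brackets of \(N\) elements of \(\fn\) lie in \(\fh \cap \fp^N \fg\), which is contained in \(\fp^k \fh\) for large \(N\) by the Artin--Rees lemma. So for some \(s \notin \fp\) the image of \(s\fn\) is a nilpotent ideal of \(\fq\). This ideal must be zero.
\end{proof}

An element \(z\) of a Lie algebra is called \emph{quadratic} if \(\ad(z)^3 = 0\). In this case \(\exp(z) = 1 + \ad(z) + \frac 12 \ad(z)^2\) is an automorphism by the Leibniz rule, and
\[\exp(z) - \exp(-z) = 2\ad(z).\]
In particular, an automorphism commutes with \(\exp(z)\) if and only if it commutes with \(\ad(z)\). On an abelian ideal, \(\exp(k) = 1 + \ad(k)\) is a homomorphism.

\begin{lemma}\label{Quadratic}
Let \(z \in \fg\) be quadratic.
\begin{enumerate}
\item If \([x, [x, z]] = 0\), then \([x, \exp(z)x] = 0\).
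\item The module \(\fn = \Ker \ad(z) \cap \Img \ad(z)\) satisfies \([\fn, [\fn, \fn]] = 0\).
\item Let \(I\) be an abelian ideal, \(c\) be an automorphism with \((c - 1)\fg \subseteq I\), and \(k = cz - z\). Then the group generated by all \([c, \exp(rz)]\), \(r \in R\), contains \(\exp(Rk)\).
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from \([x, [z, [z, x]]] = [z, [x, [z, x]]] = 0\).

Put \(A = \ad(z)\). If \(a = Aa'\) and \(b = Ab'\) lie in \(\fn\), then \(2[a, b] = A^2[a', b']\). Also \(3[a, A^2 v] = A^3[a', v] = 0\) for all \(v\). This gives the second claim.

For the third one put \(B = \ad(k)\). The polynomial \([c, \exp(tz)] = e^{t(A + B)} e^{-tA}\) has degree at most \(4\). Since \(B\) takes values in \(I\) and vanishes on \(I\), its derivative is \(e^{tA} B e^{-tA} = \ad(e^{tA}k)\). Hence
\[[c, \exp(tz)] = \exp(k(t)), \qquad k(t) = tk + \tfrac{t^2}2 Ak + \tfrac{t^3}6 A^2 k.\]
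It remains to note that \(8k(t) - 8k(-t) - k(2t) + k(-2t) = 12tk\).
\end{proof}

\section{Elementary transvections}

Fix \(n = p + q \geq 3\) with \(1 \leq p \leq q\). The roots of \(A_{n - 1}\) are the elements \(\eps_i - \eps_j\) of the lattice \(\mathbb Z^n / \mathbb Z(1, \ldots, 1)\), and \(\langle \mu, \eps_i - \eps_j \rangle = \mu_i - \mu_j\). By a \emph{weight} we mean an element \(\mu\) of this lattice with \(|\langle \mu, \beta \rangle| \leq 2\) for all roots \(\beta\). Two nonzero weights are \emph{opposite} if one is a negative multiple of the other.

Let \(\fg\) be a finite Lie algebra with a homomorphism \(\mathfrak{sl}(n, R) \to \fg\). We denote its image by \(\fe\) and the images of the matrix units by \(e_{ij} = e_{\eps_i - \eps_j}\), and put \(h_\beta = [e_\beta, e_{-\beta}]\). We call \(\fe\) \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[G1.] There is a Lie algebra grading \(\fg = \bigoplus_\mu \fg^\mu\) supported on the weights such that \(e_\beta \in \fg^\beta\) and \(\ad(h_\beta)\) acts on \(\fg^\mu\) as \(\langle \mu, \beta \rangle\). We put \(\fg_j(\beta) = \bigoplus_{\langle \mu, \beta \rangle = j} \fg^\mu\).
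\item[G2.] For all \(\beta\) and \(z \in \fg_{>0}(\beta)\) the map \(\exp(z) = \sum_{k = 0}^4 \ad(z)^k / k!\) is an automorphism.
\item[G3.] If \(\{1, \ldots, n\} = X \sqcup Y\) and \(\{|X|, |Y|\} = \{p, q\}\), then all elements of \(\sum_{i \in X, j \in Y} \fg_2(\eps_i - \eps_j)\) are quadratic.
\item[G4.] The modules \(\fg_2(\beta)\) are generated by \(d\) elements, where \(1 \leq d < pq\), and every residue field of \(R\) has more than \(4d\) elements.
\end{enumerate}

Condition G2 says that the terms of degrees \(5\) and \(6\) in \(z\) of \([\exp(z)a, \exp(z)b]\) vanish. It is automatic if \(5 \in R^*\). The projections onto the \(\fg^\mu\) are polynomials in the operators \(\ad(h_\beta)\), so every \(\fe\)-invariant submodule is graded. Consequently, G1--G3 pass to localizations, to subalgebras containing \(\fe\), and to quotients. Only these three conditions are used in this section and the next one.

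The \emph{transvections} are the automorphisms \(\exp(a)\) with \(a \in \fg^\mu\), \(\mu \neq 0\). Let \(E\) be the group generated by all \(\exp(re_\beta)\). Let \(\fa\) be the span of the \(e_{ij}\) with \(i \leq p < j\). It is abelian, and \(\ad(\fa)^3 = 0\) by G3 and polarization. Hence \(\exp \colon \fa \to E\) is a homomorphism.

We fix the root \(\alpha = \eps_1 - \eps_n\) and write \(e = e_\alpha\), \(h = h_\alpha\), \(f = e_{-\alpha}\), \(\fg_j = \fg_j(\alpha)\). The component of \(v\) in \(\fg_j\) is denoted by \(v_j\), and \(j\) is its degree.

Since \(6 \in R^*\), the maps \(\ad(e)^j \colon \fg_{-j} \to \fg_j\) are bijective, and \(v - \frac 12 [e, [f, v]]\) commutes with \(e\) and \(f\) for \(v \in \fg_0\). Thus \(\fg\) is an \(\mathfrak{sl}(2, R)\)-module of the form \(\bigoplus_{j = 0}^2 N_j \otimes \mathrm S^j(R^2)\), and likewise for any root \(\beta\). It follows that \(E\) contains the usual diagonal elements \(\tau_\beta(r)\), \(r \in R^*\), acting on \(\fg_j(\beta)\) as \(r^j\). It also contains the Weyl elements \(w_\beta\), which permute the weight components by reflections and act on \(\fg_{-j}(\beta)\) as \(\pm\ad(e_\beta)^j / j!\) for \(j = 1, 2\). So all statements about \(\alpha\) apply to every root.

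Any product of five operators from \(\ad(\fg_{>0})\) is zero. For \(z, z' \in \fg_{>0}\) the Campbell--Hausdorff formula up to degree \(4\) and a direct calculation give
\begin{equation}\label{Heis}
\exp(z)\exp(z') = \exp(z + z' + \tfrac 12 [z, z']), \qquad \exp(z)h = h - z_1 - 2z_2.
\end{equation}
Hence \(U = \exp(\fg_{>0})\) is a group acting simply transitively on \(h + \fg_{>0}\). The same holds for \(U^- = \exp(\fg_{<0})\) and \(h + \fg_{<0}\).

\begin{lemma}\label{Commutators}
Let \(\mu\) and \(\nu\) be nonzero weights.
\begin{enumerate}
\item If \(\mu\) lies in a proper subspace \(\Pi\) of the real span of the roots, then there is a root \(\gamma \notin \Pi\) with \(\langle \mu, \gamma \rangle > 0\). Every \(z \in \fg^\mu\) equals \([e_\gamma, z']\), where \(z' = \langle \mu, \gamma \rangle^{-1} [e_{-\gamma}, z]\).
\item If \(\mu\) and \(\nu\) are not opposite, then for \(a \in \fg^\mu\) and \(b \in \fg^\nu\) we have
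\[[\exp(a), \exp(b)] = \exp\Bigl(\sum_{i, j > 0} c'_{ij}\Bigr) = \prod_{i, j > 0} \exp(c_{ij}).\]
Here \(c_{ij}, c'_{ij}\) are Lie polynomials over \(\mathbb Z[\frac 16]\) of bidegree \((i, j)\) in \(a, b\), all lying in \(\fg_{>0}(\beta)\) for one root \(\beta\), and \(c_{11} = c'_{11} = [a, b]\).
\end{enumerate}
\end{lemma}
\begin{proof}
The roots outside \(\Pi\) span the whole space, because the root system is irreducible. This gives \(\gamma\), and the formula for \(z\) follows from \([e_\gamma, z] = 0\).

In the second claim there is a root \(\beta\) such that \(\langle \mu, \beta \rangle\) and \(\langle \nu, \beta \rangle\) are nonnegative and not both zero. Indeed, otherwise \(\mu_i - \mu_j\) and \(\nu_j - \nu_i\) always have the same sign. If the coordinates of \(\mu\) take two values, this makes \(\mu\) and \(\nu\) opposite. If they take three values, these are consecutive and \(\nu = -\mu\). If, say, \(\langle \nu, \beta \rangle > 0\), write the commutator as \(\exp(\exp(a)b) \exp(-b)\) and apply \eqref{Heis}. The other case is symmetric.
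\end{proof}

\begin{lemma}\label{Parabolic}
Let \(P\) be the stabilizer of \(\fg_2\) in \(\Aut(\fg)\), and \(P_0\) be the group of automorphisms preserving all \(\fg_j\). Then \(P = U \rtimes P_0\), and \(P\) contains the centralizer of \(\exp(e)\).
\end{lemma}
\begin{proof}
The module \(\fg_2\) determines the filtration: \(\fg_{\geq -1} = \{v \mid [\fg_2, [\fg_2, v]] = 0\}\), the normalizer of \(\fg_2\) is \(\fg_{\geq 0}\), and \(\fg_{\geq 1} = [\fg_2, \fg_{\geq -1}]\). So \(g \in P\) induces a graded automorphism \(m \in P_0\), and \(gm^{-1}h = uh\) for some \(u \in U\). The automorphism \(u^{-1}gm^{-1}\) fixes \(h\), so it preserves the grading. It is also trivial on the factors of the filtration, hence \(g = um\). The last claim follows from \(\fg_2 = \ad(e)^2 \fg\).
\end{proof}

\section{Level groups}

A \emph{level} is an \(\fe\)-invariant subalgebra \(L \subseteq \fg\) that is generated, as an \(\fe\)-invariant subalgebra, by its components \(L^\mu\) with \(\mu \neq 0\). A level is \emph{full} if it contains \(\fe\). The enveloping level of \(L\) is the full level \(\widehat L = L + \fe\). By lemma \ref{Commutators} with \(\Pi = \alpha^\perp\), a full level is generated as an algebra by its homogeneous elements of nonzero degree.

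For a full level \(M\) let \(\E(M)\) be the group generated by all \(\exp(M^\mu)\), \(\mu \neq 0\). For an ideal \(I\) of \(M\) let \(\E(M, I)\) be the normal closure of all \(\exp(I^\mu)\), \(\mu \neq 0\), in \(\E(M)\), and put
\[\CC(M, I) = \{g \in \Aut(\fg) \mid (g - 1)M \subseteq I\}.\]
By P2 this is a group. It is normalized by \(\E(M)\) and contains \(\E(M, I)\). For any level \(L\) we put
\[\E(L) = \E(\widehat L, L), \qquad \CC(L) = \CC(\widehat L, L).\]
Thus \(\E(L)\) is generated by the \(E\)-conjugates of the groups \(\exp(L^\mu)\), and \(\E(\widehat L) = \E(L) E\). If \(M\) is full, then \(\CC(M)\) is the stabilizer of \(M\).

\begin{lemma}\label{Level}
Let \(H \leq \Aut(\fg)\) be normalized by \(E\).
\begin{enumerate}
\item There is a unique level \(L = L(H)\) with \(L^\mu = \{a \in \fg^\mu \mid \exp(a) \in H\}\) for all \(\mu \neq 0\). Moreover, \(H \cap U = \exp(L_{>0})\).
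\item If \(H\) is normal in a group \(H' \geq E\), then the ideal of \(L(H')\) generated by \(L\) has the same components of nonzero weight as \(L\).
\item \(L([H, E]) = L\).
\item If \(um \in H\) with \(u \in U\) and \(m \in P_0\), then \(u, m \in H\).
\end{enumerate}
\end{lemma}
\begin{proof}
Put \(L_j = \{z \in \fg_j \mid \exp(z) \in H\}\) for \(j = 1, 2\). Conjugation by \(\tau_\alpha(2)^{-1}\) and \(\tau_\alpha(3)^{-1}\) shows that \(L_2\) is a \(\mathbb Z[\frac 16]\)-module. The product of \(\exp(z_1 + z_2) \in H\) with its conjugate by \(\tau_\alpha(-1)\) is \(\exp(2z_2)\), so \(z_2 \in L_2\) and \(z_1 \in L_1\). Thus \(L_1\) is the image of \(H \cap U\) in \(\fg_1\), and it is a \(\mathbb Z[\frac 16]\)-module too.

If \(\langle \gamma, \alpha \rangle = 1\), then \(\langle \mu, \gamma \rangle \in \{-1, 0, 1, 2\}\) for all weights \(\mu\) of positive degree. The operators \(\tau_\gamma(-1)\) and \(\tau_\gamma(2)\) separate these four values over \(\mathbb Z[\frac 16]\). Such roots \(\gamma\) span the whole space, so each \(L_j\) is the sum of the sets \(L^\mu\) of degree \(j\) defined in the statement.

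Take \(H'\) as in the second claim, for example \(H' = HE\), and denote its corresponding sets by \(M^\mu\). The decomposition just obtained and lemma \ref{Commutators} give
\[[M^\mu, M^\nu] \subseteq M^{\mu + \nu}, \qquad [M^\mu, L^\nu] \subseteq L^{\mu + \nu}\]
for nonzero weights that are not opposite. The formula \(rz = [re_\gamma, z']\) now shows that \(L^\mu\) and \(M^\mu\) are \(R\)-modules. Let \(M^0\) consist of those \(v \in \fg^0\) for which \(\ad(v)\) preserves all these modules, and \(L^0\) of those for which it maps each \(M^\mu\), \(\mu \neq 0\), into \(L^\mu\). We claim that \(M' = \bigoplus_\mu M^\mu\) is a subalgebra with the ideal \(L' = \bigoplus_\mu L^\mu\).

Only the brackets \(v = [a, b]\) with \(a \in M^\mu\), \(b \in M^\nu\) and opposite \(\mu, \nu\) need attention. Let \(\Pi\) be the line through \(\mu\). For \(c \in M^\kappa\) with \(\kappa \notin \Pi\), the Jacobi identity shows that \([v, c] \in M'\), and that \([v, c] \in L'\) if one of \(a, b, c\) is in \(L'\). If \(\mu + \nu \neq 0\), the claim follows from \(v = [e_\gamma, v']\). If \(\mu + \nu = 0\), then writing \(c = [e_\gamma, c']\) extends these inclusions to \(0 \neq \kappa \in \Pi\). So \(v \in M^0\), and \(v \in L^0\) if \(a\) or \(b\) is in \(L'\). The level and the ideal generated by the \(L^\mu\), \(\mu \neq 0\), both lie in \(L'\), which proves the first two claims.

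For \(z \in L^\mu\) we have \([\exp(e_\gamma), \exp(z')] \in [H, E]\), and this gives the third claim. The last one follows from \([\exp(z_1 + z_2)m, \tau_\alpha(2)] = \exp(-z_1 - 3z_2)\).
\end{proof}

By \eqref{Heis} we have \(\CC(M, I) \cap U = \exp(I_{>0})\). Hence every group between \(\E(L)\) and \(\CC(L)\) that is normalized by \(E\) has level \(L\). In particular, \([\E(L), E] = \E(L)\).

\begin{lemma}\label{Generation}
Let \(M\) be a full level and \(F = \E(M)\). Then \(F\) and \(M\) are perfect, the orbit \(Fe\) spans \(M\), and \(F\) is generated by the groups \(\exp(Rz)\), \(z \in Fe\).
\end{lemma}
\begin{proof}
The claims about \(F\) follow from \(F = [F, E]\). The span of \(Fe\) is invariant under all \(\exp(ra)\) with \(a \in M^\mu\), \(\mu \neq 0\), so it is an ideal of \(M\) by P1. Both this ideal and \([M, M]\) contain \(\fe\). Hence they contain all \(M^\mu\) with \(\mu \neq 0\).
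\end{proof}

\section{Localization}

In sections 5--7 the ring \(R\) is Noetherian and \(\fe\) is admissible. In this section we fix a full level \(M\) with an ideal \(I\) and put \(F = \E(M)\).

\begin{lemma}\label{Gauss}
Let \(g \in \CC(M, I)\), and suppose that the map \(\fg_2 \to \fg_2\), \(v \mapsto (gv)_2\), is bijective. Then \(g = u^- u m\) with \(u^- \in \exp(I_{<0})\), \(u \in \exp(I_{>0})\), and \(m \in P_0 \cap \CC(M, I)\).
\end{lemma}
\begin{proof}
The module \(B = g\fg_2\) projects isomorphically onto \(\fg_2\). Take \(y \in B\) with \(y_2 = e\). The map in the statement preserves \(M_2\) and \(I_2\) and is the identity on \(M_2 / I_2\), so \(y \in e + I\) by P2. Thus \([y, f] = u^- h\) for some \(u^- \in \exp(I_{<0})\).

We have \(\ad(y)^2 \fg \subseteq B\). Comparison of the top components gives \([[y, f], y] = 2y\), and hence \(y = u^- e\). Therefore \(u^- \fg_2 = \ad(y)^2 \fg \subseteq B\). This is an equality, since both sides project isomorphically onto \(\fg_2\). By lemma \ref{Parabolic} we get \(g = u^- u m\). As \(um \in \CC(M, I)\) and \(M, I\) are graded, both \(m\) and \(u\) lie in \(\CC(M, I)\).
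\end{proof}

Fix a maximal ideal \(\fm\). Choose \(s_0 \notin \fm\) annihilating the kernel of \(\fg \to \fg_\fm\), so that \(s_0\fg\) embeds into \(\fg_\fm\). Then the normal subgroup \(\Gamma = \{g \in \Aut(\fg) \mid (g - 1)\fg \subseteq s_0\fg\}\) embeds into \(\Aut(\fg_\fm)\), and we identify it with its image. For \(s \in S = s_0(R \setminus \fm)\) let \(F_s \leq F \cap \Gamma\) be generated by all \(\exp(sM^\mu)\), \(\mu \neq 0\).

Call \(g \in \Aut(\fg_\fm)\) \emph{tame} if for every \(s \in S\) there is \(s' \in S\) such that
\[{}^g x \in F_s \cap \E(M, I)\,x \quad \text{for all } x \in F_{s'}.\]
Products of tame elements are tame.

\begin{lemma}\label{Tame}
The transvections \(\exp(a)\) with \(a \in I^\mu_\fm\) are tame. So are the elements of \(\CC(M_\fm, I_\fm)\) that preserve degrees.
\end{lemma}
\begin{proof}
For a proper subspace \(\Pi\) let \(F_s^\Pi\) be generated by the \(\exp(sM^\nu)\) with \(\nu \notin \Pi\). We claim that \(F_{s^2} \leq F_s^\Pi\). Take \(z \in M^\kappa\), \(0 \neq \kappa \in \Pi\), and expand \([\exp(se_\gamma), \exp(sz')] \in F_s^\Pi\) by lemma \ref{Commutators}. The factors with \(i \neq j\) lie in \(F_s^\Pi\). The others are \(\exp(s^2 z)\) and an element of \(\exp(s^4 M^{2\kappa})\). The claim follows if we treat \(2\kappa\) before \(\kappa\). So it is enough to check tameness on the generators \(x = \exp(s'b)\), \(b \in M^\nu\), of a group \(F_{s'}^\Pi\).

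For \(a = a' / s_1\) with \(a' \in I^\mu\) take \(\Pi = \mathbb R\mu\) and \(s' = ss_1^N\) with large \(N\). By lemma \ref{Commutators} the commutator \([\exp(a), x]\) is a product of elements of the groups \(\exp(sI^{i\mu + j\nu})\).

For a degree preserving \(m\) take \(\Pi = \alpha^\perp\) and \(s' = ss_1\), where \(s_1 \notin \fm\) is such that \(s_1(m - 1)M\) lies in the image of \(I\). Then \([m, x]\) lies in \(\exp(sI_{>0})\) or \(\exp(sI_{<0})\) by \eqref{Heis}. In both cases the commutator is in \(F_s \cap \E(M, I)\).
\end{proof}

\begin{prop}\label{Normality}
If \(z \in \fg\) is quadratic and \([z, M] \subseteq M\), then \(\exp(z)\) normalizes \(F\). If \(c \in \CC(M, I)\) normalizes \(F\), then \([c, F] \subseteq \E(M, I)\).
\end{prop}
\begin{proof}
Let \(z\) be quadratic with \([z - e, M] \subseteq I\). Then \(g(r) = \exp(rz)\exp(-re)\) lies in \(\CC(M, I)\). We show that
\begin{equation}\label{Central}
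[g(r), F] \subseteq \E(M, I) \quad \text{for all } r \in R.
\end{equation}
Apply P3 to the map \(v \mapsto (\exp(tz)v)_2\) on \(\fg_2\), and fix \(\fm\). If \(\delta(r) \notin \fm\), then \(g(r)\) is tame by lemma \ref{Gauss} over \(R_\fm\) and lemma \ref{Tame}. The polynomial \(\delta\) has at most \(2d\) roots in \(R / \fm\), and \(|R / \fm| > 4d\). So any \(r\) is a sum \(r_1 + r_2\) with \(\delta(r_1), \delta(r_2) \notin \fm\), and
\[g(r) = g(r_1) \, {}^y g(r_2), \qquad y = \exp(r_1 e).\]
By lemma \ref{Tame} for the ideal \(M\), conjugation by \(y^{\pm 1}\) maps some \(F_{s'}\) into any given \(F_s\). Also \(y\) normalizes \(\E(M, I)\). Hence \({}^y g(r_2)\) and \(g(r)\) are tame.

Since \(\Gamma\) is normal in \(\Aut(\fg)\), we get \([g(r), F_s] \subseteq \E(M, I)\) in \(\Aut(\fg)\) itself for some \(s \notin \fm\). As \(\fm\) varies, these \(s\) generate the unit ideal, so the groups \(F_s\) generate \(F\). This proves \eqref{Central}. The first claim is the case \(I = M\).

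For the second claim consider all \(x \in F\) such that \([c, x]\) is central in \(F / \E(M, I)\) for every \(c \in \CC(M, I)\) normalizing \(F\). They form a normal subgroup of \(F\). It contains \(\exp(Re)\) by \eqref{Central} with \(z = ce\), so it equals \(F\). Then \(x \mapsto [c, x]\) is a homomorphism from the perfect group \(F\) to the center of \(F / \E(M, I)\), and it must be trivial.
\end{proof}

\section{General level groups}

Let \(M\) be a full level and \(F = \E(M)\). We now describe the subgroups of \(\CC(M)\) normalized by \(F\).

\begin{lemma}\label{Rigid}
Let \(\fq\) be a quotient of \(M\) and \(N\) be a normal subgroup of the image of \(F\) in \(\Aut(\fq)\). If no nontrivial element of \(N\) commutes with \(\exp(e)\), then \(N = 1\).
\end{lemma}
\begin{proof}
Take a counterexample with maximal kernel of \(M \to \fq\). No nontrivial subgroup of \(N\) normalized by \(F\) acts faithfully on a proper quotient of \(\fq\), since its image would again be a counterexample. Applying this twice, we see that any two nonzero ideals of \(\fq\) have nonzero intersection.

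Let \(I\) be an abelian ideal. If \(k \in I\) and \(\exp(k) \in N\), then conjugation by \(\exp(\pm e)\) gives \(\exp(2[e, k]) \in N\). So the last nontrivial term of the sequence \(\exp(2^i \ad(e)^i k)\), if there is one, is an element of \(N\) commuting with \(\exp(e)\). Hence \(N \cap \exp(I) = 1\). By lemma \ref{Quadratic}, any \(c \in N\) trivial on \(\fq / I\) satisfies \(\ad(ce) = \ad(e)\), and so \(c = 1\). Therefore \(I = 0\).

For \(r \in R\) the ideals \(r\fq\) and \(\{v \mid rv = 0\}\) have abelian intersection, so one of them is zero. Thus \(\fq\) is torsion free over a domain \(R / \fp\), and \(\fq_{-2}\) has rank at most \(d\) by lemma \ref{Fibre}. Since \(N \neq 1\), we have \(e \neq 0\) in \(\fq\). So the image of \(\fa\), still denoted by \(\fa\), is free of rank \(pq\).

Call \(y \in \fa\) \emph{rigid} if no nontrivial element of \(N\) commutes with \(\ad(y)\). Nonzero multiples of the \(e_{ij}\) are rigid. We use the following observation.
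\begin{quote}
\((*)\) If \(y\) is rigid, \(x \in \fa\), \(g \in N\), and \([y, [y, gx]] = 0\), then \(g\) commutes with \(\ad(x)\).
\end{quote}
Indeed, put \(c = [g, \exp(x)] \in N\). Then \(cy = \exp(gx)y\) commutes with \(y\) by lemma \ref{Quadratic}. So \([c, \exp(y)] = \exp(cy)\exp(-y) \in N\) commutes with \(\ad(y)\) and is trivial. Rigidity now gives \(c = 1\).

Suppose that \(y \in \fa\) and that some \(y' \in \fa \cap [y, \fq]\) is rigid. If \(g \in N\) commutes with \(\ad(y)\), then \(y'\) and \(gy'\) lie in \(\Ker\ad(y) \cap \Img\ad(y)\). Lemma \ref{Quadratic} gives \([y', [y', gy']] = 0\), so \(g = 1\) by \((*)\). Hence \(y\) is rigid.

Now let \(y = \sum y_{kl}e_{kl} \in \fa\) with \(y_{ij} \neq 0\). For another index \(j' > p\) we have \([y, e_{jj'}] = \sum_k y_{kj}e_{kj'}\). If \(p = 1\), this element is rigid. Otherwise its bracket with \(e_{i'i}\), where \(i \neq i' \leq p\), is the rigid element \(-y_{ij}e_{i'j'}\). Thus all nonzero elements of \(\fa\) are rigid.

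Finally, let \(g \in N\). Since \(pq > d\), there is a nonzero \(x \in \fa\) with \((gx)_{-2} = 0\). By \((*)\) with \(y = e\) the element \(g\) commutes with \(\ad(x)\). So \(g = 1\), a contradiction.
\end{proof}

\begin{prop}\label{Inside}
The group \(\CC(M)\) normalizes \(F\). Let \(H \leq \CC(M)\) be normalized by \(F\), and \(I\) be the ideal of \(M\) generated by \(L(H)\). Then \(H \leq \CC(M, I)\) and \([H, F] = \E(M, I)\).
\end{prop}
\begin{proof}
By lemma \ref{Level} with \(H' = HF\) we have \(I^\mu = L(H)^\mu\) for \(\mu \neq 0\) and \(\E(M, I) \leq [H, F]\).

Suppose first that \(H \leq F\), and let \(N\) be its image in \(\Aut(M / I)\). Let \(g \in H\) act on \(M / I\) as \(\exp(a)\), where \(a \in M^\mu\) and \(j = \langle \mu, \beta \rangle > 0\). By proposition \ref{Normality} the element \(\exp(-a)g\) is central in \(F / \E(M, I)\). Hence \([\exp(a), \tau_\beta(2)] = \exp((1 - 2^j)a)\) lies in \(H\), and \(a \in I\). So \(L(N) = 0\).

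If an element of \(N\) commutes with \(\exp(e)\), then it preserves degrees by lemmas \ref{Parabolic} and \ref{Level} applied to \(M / I\). Its commutators with the groups \(U\) and \(U^-\) of this algebra lie in \(N \cap U = N \cap U^- = 1\). Therefore it fixes all homogeneous elements of nonzero degree, and it is trivial. Lemma \ref{Rigid} gives \(N = 1\), that is \(H \leq \CC(M, I)\).

Next suppose only that \(H\) normalizes \(F\). The group \(H \cap F\) has the same level as \(H\), so \([H, F] \leq H \cap F \leq \CC(M, I)\). For \(g \in H\) and \(v \in Fe\) this shows that \(\exp(\pm gv)\) and \(\exp(\pm v)\) agree on \(M / I\). Hence \([gv - v, M] \subseteq I\), and by lemma \ref{Generation} this holds for all \(v \in M\). Then
\[g[v, v'] - [v, v'] = [gv - v, gv'] + [v, gv' - v'] \in I.\]
As \(M\) is perfect, \(g \in \CC(M, I)\). Proposition \ref{Normality} gives \([H, F] = \E(M, I)\).

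It remains to prove that every \(g \in \CC(M)\) normalizes \(F\). The group \(H = {}^g F\) is generated by \(\exp(Rz)\) for quadratic elements \(z\) spanning \(M\). So it normalizes \(F\) by proposition \ref{Normality}. The same argument for \(g^{-1}\) shows that \(F\) normalizes \(H\). By the previous paragraph \(H \leq \CC(M, I)\), whence \([M, M] \subseteq I\) and \(I = M\). Thus \(F \leq {}^g F\), and we conclude by symmetry.
\end{proof}

\section{Extraction of transvections}

Let \(E \leq H \leq \Aut(\fg)\). Denote by \(Z\) the set of all quadratic \(z \in \fg\) with \(\exp(Rz) \subseteq H\), and by \(\fh\) its span. This is an \(H\)-invariant submodule. Since \(2[z, v] = \exp(z)v - \exp(-z)v\), it is a subalgebra, and it contains \(\fe\). Our aim is to show that \(H\) contains all transvections with parameters in \(\fh\).

For the next three lemmas fix a quotient \(\fq\) of \(\fh\). Let \(D \leq \Aut(\fq)\) be the group generated by all \(\exp(z)\), \(z \in Z\), and let \(L \subseteq \fq\) be its level. The ideals of \(\fq\) are exactly the \(D\)-invariant submodules. Call an ideal \(I\) \emph{negligible} if \(D\) acts faithfully on \(\fq / I\). In particular, the zero ideal is negligible.

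\begin{lemma}\label{Corner}
Let \(I\) be negligible and \(y \in \fq\) be quadratic with \(\exp(y) \in D\) and \(y_{-2} \in I\). Then \([e, y] \in L\).
\end{lemma}
\begin{proof}
Every element \(um \in D \cap P\) stabilizes \(L\). Indeed, \(u \in \exp(L_{>0})\) and \(m \in D\) by lemma \ref{Level}, and \(m\) normalizes \(D \cap U\) and \(D \cap U^-\).

Put \(x_\pm = \exp(\pm y)e\). By lemma \ref{Quadratic} these elements commute with \(e\) modulo \(I\). So \(\exp(x_\pm) \in D\) commute with \(\exp(e)\) on \(\fq / I\), and therefore on \(\fq\). Thus they lie in \(P\) and stabilize \(L\). It follows that \(x_\pm\) and \(v = [e, y] = \frac 12 (x_- - x_+)\) normalize \(L\). From \([h, v] \in L\) we get \(v_1, v_2 \in L\). From \([e, v] \in L\) we get \(y_{-2} \in L\), and so \(v_0 \in L\).
\end{proof}

\begin{lemma}\label{FirstOrder}
Let \(I\) be negligible, \(z \in Z\), and \(\gamma\) be a root of degree \(-1\). Suppose that \([z, y]_{-2}\) and \([z, [z, y]]_{-2}\) lie in \(L + I\) for all \(y \in L_{-2} + Re_\gamma\). Then \([e, [e_\gamma, z]] \in L\).
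\end{lemma}
\begin{proof}
Apply P3 to \(\phi(t) \colon v \mapsto (\exp(tz)v)_{-2}\) on \(\fg_{-2}\). The operator \(\phi\) acts on \(\fq_{-2}[t]\) and preserves \((L + I)_{-2}[t]\), so the same holds for \(\phi^*\). The polynomial \(b(t) = (\exp(tz)e_\gamma)_{-2}\) lies in this submodule, has degree at most \(2\), and vanishes at \(0\). Choose \(c(t) \in tL_{-2}[t]\) of degree at most \(2d\) congruent to \(\phi^*(t) b(t)\) modulo \(I\), and put
\[y(t) = \delta(t)e_\gamma - c(t) \in L_{<0}[t].\]
For \(r \in R\) the element \(y(r)\) is quadratic by G3, because the roots \(\gamma\) and \(-\alpha\) lie in a common block. Also \(\exp(y(r)) \in D\) and \((\exp(rz)y(r))_{-2} \in I\). By lemma \ref{Corner} all values of the polynomial \([e, \exp(tz)y(t)]\) lie in \(L\). Its degree is at most \(2d + 2 \leq 4d\), so its coefficients lie in \(L\) by P1. The coefficient of \(t\) is \([e, [z, e_\gamma]]\) modulo \(L\).
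\end{proof}

\begin{lemma}\label{Semisimple}
Suppose that \(\fq \neq 0\) has no nonzero abelian ideals. Then it has a nonzero ideal \(I\) with \(I_2 \subseteq L\).
\end{lemma}
\begin{proof}
Take \(\fp\) and \(K\) as in lemma \ref{Fibre}. Then \(Q = \fq_\fp\) is a finite-dimensional Lie \(K\)-algebra with \(\dim Q_{-2} \leq d\). It is enough to find a nonzero ideal of \(Q\) whose component of degree \(2\) lies in \(L_\fp\), because we can take its preimage and multiply it by a suitable \(s \notin \fp\). Suppose that there is no such ideal. Then \(Q_2 \neq 0\), so the \(e_{ij}\) are nonzero in \(Q\), and the span \(\fa_K\) of \(\fa\) in \(Q\) has dimension \(pq\).

For \(g \in D\) consider the linear map
\[\phi_g \colon \fa_K \to Q_{-2}, \qquad y \mapsto (gy)_{-2}.\]
Let \(r \leq d\) be the largest rank of these maps. Let \(W\) be the sum of the spaces \(g\Ker(\phi_g)\) over all \(g\) for which the rank equals \(r\). Then \(W \neq 0\) because \(pq > d\). Clearly \(W \subseteq Q_{\geq -1}\), and lemma \ref{Corner} gives \([e, W] \subseteq L_\fp\) after clearing denominators. We claim that for \(z \in Q\)
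\begin{equation}\label{Tangent}
[z, W] \subseteq Q_{\geq -1} \quad \text{implies} \quad [z, W] \subseteq W.
\end{equation}

Let \(\psi\) be a linear form on \(Q\) vanishing on \(W\). For every \(g \in D\) the map \((\phi_g, \psi g) \colon \fa_K \to Q_{-2} \oplus K\) has rank at most \(r\): either \(\phi_g\) has smaller rank, or \(\psi g\) vanishes on its kernel. Write \(z = \sum_i c_i z_i\) with \(c_i \in K\) and \(z_i \in Z\). Fix \(g\) with \(\phi_g\) of rank \(r\), and put \(g(t) = \prod_i \exp(t_i z_i) \, g\). The minors of size \(r + 1\) of \((\phi_{g(t)}, \psi g(t))\) have degree at most \(2r + 2 \leq 4d\) in each \(t_i\). They vanish for all \(t_i \in R / \fp\), hence identically.

Substitute \(t_i = \eta c_i\), where \(\eta^2 = 0\). We obtain \(g' = (1 + \eta\ad(z))g\) over \(K[\eta]\). Since \(\phi_{g'}\) has an invertible minor of size \(r\), the form \(\psi g'\) on \(\fa_K\) is a linear combination of its rows. For \(y \in \Ker(\phi_g)\) we have \(\phi_{g'}(y) = \eta[z, gy]_{-2} = 0\). Hence \(\psi(g'y) = 0\) and \(\psi([z, gy]) = 0\). This proves \eqref{Tangent}.

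By \eqref{Tangent} the space \(W\) is invariant under \(Q_{\geq 0}\). In particular, it is graded by degrees. Consider
\[V = w_\alpha[Q_{-1}, W_{-1}] = [Q_1, [e, W_{-1}]] = [e, [Q_1, W_{-1}]].\]
The first expression shows that \(V\) is a \(Q_0\)-invariant subspace of \(Q_2\), and the last one that \(V \subseteq L_\fp\). The ideal generated by \(V\) is \(\sum_{k \geq 0} \ad(Q_{<0})^k V\), so its component of degree \(2\) is \(V\). By our assumption \(V = 0\).

Therefore \([Q_{-1}, W] \subseteq Q_{\geq -1}\), and \(W\) is invariant under \(Q_{-1}\) by \eqref{Tangent}. Since \(f \in [Q_{-1}, Q_{-1}]\) and \(Q_{-2} = [f, Q_0]\), the space \(W\) is an ideal. But \(W_{-2} = 0\) then gives \(W_2 = 0\), contrary to our assumption.
\end{proof}

\begin{prop}\label{Extraction}
We have \(\fh^\mu = L(H)^\mu\) for all \(\mu \neq 0\). Consequently, \(L(H)\) is the ideal of \(\fh\) generated by \(\fe\), and \(\fh = L(H) + \fh^0\).
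\end{prop}
\begin{proof}
We first prove that \(\fq^\mu \subseteq L\) for all \(\mu \neq 0\) and every quotient \(\fq\) of \(\fh\). Take a counterexample with maximal kernel of \(\fh \to \fq\). Then for every nonzero ideal \(I\) of \(\fq\), each transvection of \(\fq / I\) is induced by an element of \(D\).

\emph{Step 1: no negligible ideal \(I\) satisfies \(\fq_2 \subseteq L + I\).} Otherwise lemma \ref{FirstOrder} applies to all \(z \in Z\) and to all pairs of roots with \(\langle \beta, \gamma \rangle = -1\), in either order. Then both \(\ad(e_\beta)\ad(e_\gamma)\) and \(\ad(e_\gamma)\ad(e_\beta)\) vanish on \(\fq / L\). Hence so does \(\ad(e_{\beta + \gamma})\). Thus \([\fe, \fq] \subseteq L\), and \(\fq\) is not a counterexample.

\emph{Step 2: no nonzero ideal \(I\) satisfies \(I_2 \subseteq L\).} Suppose that \(I\) is such an ideal. If the image of \(z \in Z\) lies in \(\fq_{>0}(\beta) + I\), then lemma \ref{FirstOrder} applies to the root \(\beta\) and the zero ideal, because the relevant components lie in \(I_{-2}(\beta) \subseteq L\). Since \([e_\beta, z] \in I\), its conclusion gives
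\begin{equation}\label{Shift}
[e_\lambda, z] \in L + I \quad \text{for all roots } \lambda \text{ with } \langle \lambda, \beta \rangle = 1.
\end{equation}
Let \(a \in \fq^\mu\) with \(\mu_1 - \mu_2 = 2\), and let \(g \in D\) act on \(\fq / I\) as \(\exp(a)\). Choose roots from the table
\[\begin{array}{c|ccc}
\mu_1 - \mu_3 & \kappa & \beta & \lambda \\ \hline
0 & \eps_2 - \eps_3 & \eps_1 - \eps_3 & \eps_2 - \eps_3 \\
1 & \eps_3 - \eps_1 & \eps_3 - \eps_1 & \eps_2 - \eps_1 \\
2 & \eps_3 - \eps_1 & \eps_3 - \eps_2 & \eps_3 - \eps_1
\end{array}\]
The element \(ge_\kappa\) comes from \(Z\) and is congruent to \(e_\kappa + [a, e_\kappa] \in \fq_{>0}(\beta)\) modulo \(I\). By \eqref{Shift} we get \([e_\lambda, [e_\kappa, a]] \in L + I\). This element is \(\pm w_\lambda w_\kappa a\) in the middle row and \(\pm 2w_\kappa a\) in the other two, so \(a \in L + I\). Hence \(\fq_2 = L_2 + I_2 \subseteq L\), contrary to step 1.

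\emph{Step 3: \(\fq\) has no nonzero abelian ideal.} Suppose that \(I\) is one. The set \(I' = \{k \in I \mid \exp(Rk) \subseteq D\}\) is a \(D\)-invariant submodule with \(I'_2 \subseteq L\), so it is zero by step 2. If \(c \in D\) is trivial on \(\fq / I\), then \(cz - z \in I'\) for all \(z \in Z\) by lemma \ref{Quadratic}. Thus \(c = 1\), and \(I\) is negligible.

Let \(a \in \fq_2\) and let \(g \in D\) act on \(\fq / I\) as \(\exp(a)\). Then \(g\) commutes with \(\exp(e)\), so \(g = \exp(a')m\) with \(a' \in L_{>0}\) and \(m \in P_0\) by lemmas \ref{Parabolic} and \ref{Level}. Uniqueness of this decomposition on \(\fq / I\) gives \(a \in a' + I\). This again contradicts step 1.

Steps 2 and 3 together contradict lemma \ref{Semisimple}, so there is no counterexample. Taking \(\fq = \fh\), we find for each \(a \in \fh^\mu\) of positive degree an element \(g \in H\) acting on \(\fh\) as \(\exp(a)\). The automorphism \(\exp(-a)g\) of \(\fg\) fixes \(h\), so it lies in \(P_0\). By lemma \ref{Level} we have \(\exp(a) \in H\). Conversely, if \(\exp(a) \in H\) for \(a \in \fg^\mu\) of positive degree, then \(\exp(a)h - h \in \fh\) and \(a \in \fh\). The other nonzero weights are conjugate to these under the Weyl group.
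\end{proof}

\section{Sandwich classification}

From now on \(R\) need not be Noetherian.

\begin{theorem}\label{Classification}
Let \(\fe \subseteq \fg\) be admissible. Then \([\CC(L), \E(\widehat L)] = [\CC(L), E] = \E(L)\) for every level \(L\). In particular, every group between \(\E(L)\) and \(\CC(L)\) is normalized by \(E\) and has level \(L\). Conversely, let \(H \leq \Aut(\fg)\) be normalized by \(E\) and \(L = L(H)\).
\begin{enumerate}
\item We have \(\E(L) \leq [H, E] \leq \CC(L)\), and hence \([[H, E], E] = \E(L)\).
\item If \(\fg^0\) is a direct product of Lie algebras with fewer than \(n^2 - 2\) module generators each, then \(\E(L) \leq H \leq \CC(L)\).
\item If \(R\) is Noetherian, then \(H \cap \CC(L)\) has finite index in \(H\).
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that \(R\) is Noetherian. Put \(M = L(HE)\) and \(F = \E(M)\), and let \(\fh\) be the algebra of section 7 for the group \(HE\). By proposition \ref{Extraction} the level \(M\) is an ideal of \(\fh\). For \(g \in H\) we have \(g\fe \subseteq \fh\), so \({}^g E\) stabilizes \(M\). Therefore \([H, E]\) lies in \(H_0 = H \cap \CC(M)\).

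The group \(H_0\) has level \(L\) and is normalized by \(F \leq HE\). By proposition \ref{Inside} we have \(H_0 \leq \CC(M, I)\) and \([H_0, F] = \E(M, I)\), where \(I\) is the ideal of \(M\) generated by \(L\). Since \(F = (F \cap H_0)E\) and \(Fe\) spans \(M\), we get \(M = I + \fe\). Comparison of the nonzero weights gives \(M = \widehat L\), and then \(I = L\). This proves the first assertion.

If \(g \in H\) and \(g\fe \subseteq M\), then \(g\) stabilizes \(M\), because \(M\) is the ideal of \(\fh\) generated by \(\fe\). Thus
\begin{equation}\label{Test}
g \in H,\ g\fe \subseteq \widehat L \quad \text{imply} \quad g \in \CC(L),\ [g, \E(\widehat L)] \subseteq \E(L).
\end{equation}
Applied to \(H = \CC(L)\), this gives the commutator formula.

If \(g\fe \not\subseteq M\), then the image of \(g\fe\) in \(\fh / M\) maps onto the simple algebra \(\mathfrak{psl}(n, k)\) for some residue field \(k\). Since \(\fh / M\) is a quotient of \(\fh^0\), lemma \ref{Fibre} shows that \(\mathfrak{psl}(n, k)\) is a subquotient of \(\fg^0 \otimes k\). A simple subquotient of a product is a subquotient of a factor, and \(\dim \mathfrak{psl}(n, k) \geq n^2 - 2\). Together with \eqref{Test} this proves the second assertion.

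For the third one, note that all \(gM\), \(g \in H\), are perfect ideals of \(\fh\). Let \(\Lambda \subseteq \End(\fh)\) be the finite associative algebra generated by \(1\) and \(\ad(\fh)\). For a perfect ideal \(M'\) the ideal of \(\Lambda\) generated by \(\ad(M')\) is idempotent, and its product with \(\fh\) is \(M'\). By \cite{SmallRobson}, a Noetherian ring with a polynomial identity has only finitely many idempotent ideals. So the orbit of \(M\) under \(H\) is finite.

Now let \(R\) be arbitrary. Choose finitely many homogeneous module generators of \(\fg\), including all \(e_\beta\) and \(h_\beta\). For a large finitely generated subring \(R' \subseteq R\) containing \(\frac 16\), their \(R'\)-span \(\fg'\) is a Lie algebra satisfying G1--G4. Here the condition on residue fields descends because it says that the elements \(r^m - r\) generate the unit ideal for each \(2 \leq m \leq 4d\). The hypothesis of the second assertion descends as well. The stabilizer \(H'\) of \(\fg'\) in \(H\) embeds into \(\Aut(\fg')\). The groups \(H\), \(E\), \(\E(L)\) and the level \(L\) are the directed unions of the corresponding objects for \(H'\) over \(R'\). Hence the first two assertions and \eqref{Test} pass to the limit, and with them the commutator formula.
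\end{proof}

The same limit argument shows that proposition \ref{Extraction} holds over every \(R\). Some hypothesis is needed in the second assertion. For example, the group \(\E(3, R) \wr \mathbb Z / 2\mathbb Z \leq \GL(6, R)\) does not stabilize its level with respect to the first block. A similar example appears in \cite{Vor}.

\begin{theorem}\label{Correspondence}
Let \(\fe\) and \(\fe_i\) be admissible subalgebras of \(\fg\) with elementary groups \(E\) and \(E_i\). Then \(E\) lies in the group \(D\) generated by all \(E_i\) if and only if \(\fe\) lies in the Lie algebra \(\fd\) generated by all \(\fe_i\).
\end{theorem}
\begin{proof}
The group \(D\) stabilizes \(\fd\) and acts trivially on the normalizer of \(\fd\) modulo \(\fd\). If \(E \leq D\), then \(\fe\) normalizes \(\fd\), and so \(-2e_\beta = \exp(e_\beta)h_\beta - h_\beta \in \fd\).

Conversely, let \(\fe \subseteq \fd\), and let \(M_i\) be the level of \(D\) with respect to \(\fe_i\). It is an ideal of \(\fd\) by lemma \ref{Generation} and proposition \ref{Extraction}. So \(E\) stabilizes \(M_i\), and it normalizes \(\E(M_i)\) by theorem \ref{Classification}. These groups generate \(D\), hence \(E\) normalizes \(D\). Let \(L\) be the level of \(D\) with respect to \(\fe\), and \(V\) be the span of all \(gv - v\) with \(g \in D\) and \(v \in \fe\). The inclusions \([g, \exp(\pm e_\beta)] \in \CC(L)\) give \([V, \fe] \subseteq L\). The module \(V\) is \(D\)-invariant, so it is an ideal of \(\fd\), and \(\fe\) is central modulo \(V\). Since \(\fe\) is perfect, we get \(\fe \subseteq V\) and then \(\fe \subseteq L\). This means that \(E \leq D\).
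\end{proof}

\section{Application to linear and Chevalley groups}

We first pass from \(\Aut(\fg)\) to a group \(G\) with a homomorphism \(\Ad \colon G \to \Aut(\fg)\) whose kernel is central and whose image contains all transvections. Every perfect subgroup \(D\) of the image has a unique perfect lift \(\widetilde D\), the commutator subgroup of \(\Ad^{-1}(D)\). A subgroup \(H \leq G\) contains or normalizes \(\widetilde D\) exactly when \(\Ad(H)\) contains or normalizes \(D\). For a level \(L\) put \(F = \E(\widehat L)\) and
\[\CC_G(L) = \Ad^{-1}(\CC(L)), \qquad \E_G(L) = [\Ad^{-1}(\E(L)), \widetilde E].\]
The group \(\E_G(L)\) is normal in \(\Ad^{-1}(F)\) and maps onto \(\E(L)\). So it equals \([\Ad^{-1}(\E(L)), \widetilde F]\) and is normalized by \(\CC_G(L)\). The three subgroups lemma now gives \([\CC_G(L), \widetilde F] = \E_G(L)\). Hence theorems \ref{Classification} and \ref{Correspondence} hold in \(G\) with these groups.

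\begin{theorem}\label{Chevalley}
Let \(G = G(\Phi, R)\) be a Chevalley group over a commutative ring with invertible \(6\), and \(\fg\) be its Lie algebra.
\begin{enumerate}
\item Every subsystem of type \(A_2\) consisting of long roots defines an admissible subalgebra. So theorem \ref{Classification} describes the subgroups of \(G\) normalized by \(\E(A_2, R)\).
\item Let \(\Delta \subseteq \Phi\) be a subsystem of long roots without components of type \(A_1\), and suppose that no root of \(\Phi\) is orthogonal to \(\Delta\). Consider the subalgebras \(M \subseteq \fg\) that contain the root vectors of \(\Delta\) and are generated by them as ideals. Each such \(M\) determines a normal subgroup \(\E(M)\) of its stabilizer \(G_M\), generated by transvections. Every group \(\E(\Delta, R) \leq H \leq G\) satisfies \(\E(M) \leq H \leq G_M\) for a unique \(M\).
\end{enumerate}
\end{theorem}
\begin{proof}
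A long coroot \(\beta^\vee\) takes the values \(0, \pm 1\) on all roots except \(\pm\beta\). This gives G1, and also G4 with \(d = p = 1\) and \(q = 2\). By \eqref{Heis} the maps in G2 are products of root elements. If \(\langle \beta, \gamma \rangle = 1\), then a product of three operators, each equal to \(\ad(e_\beta)\) or \(\ad(e_\gamma)\), has degree at least \(5\) with respect to \(\beta\) or \(\gamma\). This gives G3. The kernel of \(\Ad\) is central.

In the second claim \(\E(\Delta, R)\) is generated by the groups \(E_i\) of all subsystems \(A_2 \subseteq \Delta\). For \(M\) as in the statement, the ideal \(M_i\) generated by \(\fe_i\) is a full level with respect to \(\fe_i\). Let \(\E(M)\) be generated by the perfect lifts of all \(\E(M_i)\). By lemma \ref{Generation} it is generated by conjugates of the \(E_i\) whose Lie algebras span \(M\). So it is normal in \(G_M\) by theorem \ref{Correspondence}.

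Given \(H\), the only possible \(M\) is the span of the \(H\)-conjugates of all \(\fe_i\). This is a perfect \(H\)-invariant subalgebra. By proposition \ref{Extraction} the level of \(H\) with respect to \(\fe_i\) is the ideal \(M_i\) of \(M\) generated by \(\fe_i\). The algebra \(M / \sum_i M_i\) is a subquotient of the common zero weight subalgebra of all \(\fe_i\), which is the Cartan subalgebra. Being perfect and abelian, it is zero. Thus \(M\) has the required form and \(\E(M) \leq H\).
\end{proof}

\begin{theorem}\label{Algebras}
Let \(A\) be a unital associative \(R\)-algebra generated by \(d < \lfloor n^2 / 4 \rfloor\) elements as a module, where \(n \geq 3\). Suppose that \(6 \in R^*\) and that all residue fields of \(R\) have more than \(4d\) elements. Then for every subgroup \(H \leq \GL(n, A)\) containing the image of \(\E(n, R)\) there is a unique unital \(R\)-subalgebra \(B \subseteq A\) such that \(\E(n, B)\) is a normal subgroup of \(H\).
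\end{theorem}
\begin{proof}
Take \(\fg = \Mat(n, A)\) with \(\fg^{\eps_i - \eps_j} = Ae_{ij}\) and \(p = \lfloor n / 2 \rfloor\). The map \(\exp(z)\) in G2 is conjugation by \(1 + z + \frac 12 z^2\), and the matrices in G3 have zero square. So \(\fe\) is admissible. Also \(\fg^0 = A^n\), hence the second assertion of theorem \ref{Classification} applies. The level of \(H\) has components \(Be_{ij}\) for a unital subalgebra \(B\), and the perfect lift of its elementary group is \(\E(n, B)\). This proves existence.

If \(\E(n, B)\) is normal in \(H\) and \(1 + ae_{12} \in H\), then \(1 + ae_{13} = [1 + ae_{12}, 1 + e_{23}]\) lies in \(\E(n, B)\). So \(a \in B\), which proves uniqueness.
\end{proof}

For \(A = \Mat(m, R)\) and \(n > 2m\) this describes all overgroups of \(1 \otimes \E(n, R)\) in \(\GL(mn, R)\), provided that the residue fields have more than \(4m^2\) elements. They include the overgroups of \(\E(m, R) \otimes \E(n, R)\) and those of \(\E(n, S)\) for any \(R\)-algebra \(S\) that is free of rank \(m\).

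The same verification applies to \(\fg = \End(V)\), where \(V\) is the sum of \(m\) copies of the natural module or its dual and a trivial free module of any finite rank. Here again \(d = m^2\). For example, theorem \ref{Classification} applies to the hyperbolic subgroup \(\E(5, R)\) of a split orthogonal or symplectic group inside the ambient general linear group, if the residue fields have more than \(16\) elements.

Finally, we show that a quadratic bound on \(d\) is necessary. The argument is of ping-pong type, as are those in \cite{Step1,DGK}, but the ring extension here is finite.

\begin{theorem}\label{Counterexample}
Let \(n \geq 3\), let \(K = k(\theta)\) be a finite field extension of degree at least \(n^2 - 1\), and put \(R = k[t]\), \(A = K[t]\). There is a group \(\E(n, R) \leq H \leq \SL(n, A)\) whose image modulo scalars is the free product of the image of \(\E(n, R)\) and the additive group \(tK[t]\). This group has no normal subgroup \(\E(n, B)\) with \(R \subseteq B \subseteq A\).
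\end{theorem}
\begin{proof}
Define a column \(v\) and a row \(\xi\) by
\[v_j = \theta^{j - 1}, \qquad \xi_i = \theta^{n(i - 2)} \text{ for } i \geq 2, \qquad \xi_1 = -\sum_{i \geq 2} \xi_i v_i.\]
Then \(\xi v = 0\). The products \(\xi_i v_j\) with \((i, j) \neq (1, 1)\) are polynomials in \(\theta\) of degrees \(0, 1, \ldots, n^2 - 2\), so they are linearly independent over \(k\). Hence \(\xi x v \neq 0\) for every nonscalar \(x \in \Mat(n, k)\), and \(xv \neq 0\), \(\xi x \neq 0\) for every nonzero \(x \in \Mat(n, k)\).

Let \(H\) be generated by \(\E(n, R)\) and \(X = \{1 + av\xi \mid a \in tK[t]\}\). Write \(\bar x\) for the leading coefficient of a matrix polynomial \(x\). If \(x \in \E(n, R)\) is nonscalar, then so is \(\bar x\), because either \(x\) is constant or \(\det(\bar x) = 0\). Consider a product \(x_0 u_1 x_1 \cdots u_m x_m\), where \(m \geq 1\), \(1 \neq u_i \in X\), \(x_i \in \E(n, R)\), and \(x_1, \ldots, x_{m - 1}\) are nonscalar. The product of the leading coefficients of its factors is a nonzero multiple of
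\[(\bar x_0 v) \prod_{i = 1}^{m - 1} (\xi \bar x_i v) \, (\xi \bar x_m).\]
This matrix has rank one, so the whole product is not scalar. Thus the image of \(H\) is the stated free product.

The centralizer of a nontrivial element of a free factor lies in that factor. Since \(1 + be_{ij}\) commutes with \(1 + e_{ij}\), the image of any \(\E(n, B) \leq H\) with \(B \supseteq R\) is the first free factor. This factor is not normal.
\end{proof}

\end{document}
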